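# The second-order term in approximating the permanent of a positive semidefinite matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the permanent of an $n\times n$ Hermitian positive semidefinite matrix can be approximated in deterministic polynomial time within a factor $\exp(\gamma n-cn^{2/3})$, where $\gamma$ is Euler's constant and $c>0$ is absolute. The best previous factor was $e^{\gamma n}$, up to numerical precision, and the coefficient $\gamma$ cannot be lowered unless P = NP. We obtain the result by determining the worst-case gap of the Anari–Ebrahimnejad relaxation: it is $\exp(\gamma n-\Theta(n^{2/3}))$. We also determine the order of the second term for the relaxation of Anari, Gurvits, Oveis Gharan and Saberi, and for the semidefinite relaxation of products of linear forms.

## 1. Introduction

Let $A$ be an $n\times n$ Hermitian positive semidefinite (PSD) matrix of rank $d$. Write $A_{ij}=v_i^\dagger v_j$ with $v_i\in\mathbb C^d$. We assume throughout that all $v_i\ne0$, since otherwise $\operatorname{per}A=0$.

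### Previous results

Anari, Gurvits, Oveis Gharan and Saberi [AGOS] proved that
$$\operatorname{rel}(A)=\min\{\operatorname{per}D: D\text{ diagonal},\ D\succeq A\}$$
approximates $\operatorname{per}A$ within $e^{(\gamma+1)n}$. Yuan and Parrilo [YP] improved this factor to $e^{(\gamma+1)n-\Omega(\sqrt n)}$. Ebrahimnejad, Nagda and Oveis Gharan [ENO] gave an algorithm with factor $e^{(\gamma+0.9999)n}$. They also proved that achieving $e^{(\gamma-\varepsilon)n}$ is NP-hard for every fixed $\varepsilon>0$.

The best known algorithm is due to Anari and Ebrahimnejad [AE]. They defined
$$\varphi(X)=\sum_{i=1}^n\log(v_i^\dagger Xv_i)+\log\det X-\operatorname{tr}X+d,\qquad \widehat P(A)=\exp\Big(\max_{X\succ0}\varphi(X)\Big),$$
and proved
$$e^{-\gamma n}\widehat P(A)\le\operatorname{per}A\le\widehat P(A).$$
This gives the factor $e^{(\gamma+\varepsilon)n}$ in time polynomial in the input size and $\log(1/\varepsilon)$. Unless P = NP, any further improvement must be in the sublinear part of the exponent.

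### New results

**Theorem 1.** There is an absolute constant $c>0$ such that every $n\times n$ PSD matrix $A$ satisfies
$$e^{-\gamma n+cn^{2/3}}\,\widehat P(A)\le\operatorname{per}A\le\widehat P(A).$$
Consequently, for rational input, a deterministic polynomial-time algorithm approximates $\operatorname{per}A$ within a factor $\exp(\gamma n-\frac c2n^{2/3})$.

**Theorem 2.** There is an absolute constant $C$ such that for every $n\ge2$ some $n\times n$ PSD matrix with unit diagonal satisfies
$$\operatorname{per}A\le e^{-\gamma n+Cn^{2/3}}\,\widehat P(A).$$

The all-ones matrix has $\operatorname{per}A/\widehat P(A)=n!\,e^n/(n+1)^{n+1}\ge1/(e(n+1))$. So the best factor obtainable from $\widehat P$, even after rescaling by a function of $n$, is $\exp(\gamma n-\Theta(n^{2/3}))$.

We also replace the $\sqrt n$ in the bounds of [YP] by the correct order. Let $r(A)=\max_{\|x\|^2=n}\prod_i|v_i^\dagger x|^2$.

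**Corollary 3.** Every PSD matrix $A$ satisfies
$$r(A)\ge e^{-\gamma n+cn^{2/3}}\operatorname{rel}(A),\qquad \operatorname{per}A\ge\frac{n!}{n^n}\,e^{-\gamma n+cn^{2/3}}\operatorname{rel}(A).$$
Both bounds are optimal up to the value of $c$.

We do not optimize $c$, and the value our proof gives is very small. The optimality statements concern these relaxations. Whether another polynomial-time algorithm can save more than order $n^{2/3}$ in the exponent is left open.

### Method

Let $\mathcal{CN}(y,\Sigma)$ denote the circular complex Gaussian law with mean $y$ and covariance $\Sigma$. Put
$$h(z)=\log|z|^2-|z|^2+1+\gamma .$$
Then $h\le\gamma$, and $\mathbb E h(z)=0$ for $z\sim\mathcal{CN}(0,1)$. Our lower bounds come from the following inequality.

**Theorem 4.** Let $u_1,\dots,u_n\in\mathbb C^d$ be unit vectors, in any dimension $d$, and let $H(x)=\sum_jh(u_j^\dagger x)$. Then
$$\Gamma:=\log\mathbb E_{x\sim\mathcal{CN}(0,I)}\,e^{H(x)}\ \ge\ cn^{2/3}.$$

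Jensen's inequality gives $\Gamma\ge0$, which corresponds to the bound of [AE]. To prove Theorem 4, set
$$S=\sum_{i,j}|u_i^\dagger u_j|^4,\qquad \Lambda=n^{2/3}.$$
If $S\ge\Lambda^2$, the typical fluctuations of $H$ are already large enough (Section 3). If $S\le\Lambda^2$, we sample $x$ in two Gaussian steps and let the covariance of the second step depend on the first through a tensor. Section 4 bounds the gain and the cost of this perturbation. Section 5 constructs a tensor whose net gain has order $\Lambda$.

Several ingredients have precedents. The Gibbs variational principle is applied to this problem in [AE], and Gaussian rounding is perturbed in [ENO]. Decoupling is used to beat random assignments in [KN, B+], and steps guided by the Hessian appear in [Su]. The examples for Theorem 2 are random unit vectors, as in [AGOS]. Frostig and Wang [FW] used such vectors to obtain an analogous relative term $\widetilde O(n^{-1/3})$ in the integrality gap of the PSD Grothendieck problem.

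### Notation

The symbols $\lesssim$, $\gtrsim$ and $C$ involve only absolute constants. Inner products are conjugate-linear in the first argument. We use two elementary facts.

* If vectors $x_j$ have Gram matrix $K$, then $\sum_jx_jx_j^\dagger$ and $K$ have the same nonzero eigenvalues.
* Every Hermitian $K$ satisfies $K\preceq\operatorname{diag}(\sum_j|K_{ij}|)_i$. We call this *diagonal dominance*.

## 2. From Theorem 4 to the permanent

**Proof of Theorem 1.** The concave function $\varphi$ tends to $-\infty$ at the boundary of the PSD cone and at infinity, so it has a maximizer $X\succ0$. Put $p_i=v_i^\dagger Xv_i$. Stationarity gives
$$I-X^{-1}=\sum_iv_iv_i^\dagger/p_i. \tag{1}$$
Multiplying by $X$ and taking traces gives $\operatorname{tr}X=n+d$. Hence $\widehat P(A)=e^{-n}\det X\prod_ip_i$.

By Wick's formula [AGOS], $\operatorname{per}A=\mathbb E\prod_i|v_i^\dagger z|^2$ for $z\sim\mathcal{CN}(0,I)$. Substitute $z=X^{1/2}x$ in this integral, and define the unit vectors $u_i=X^{1/2}v_i/\sqrt{p_i}$. By (1), $\|z\|^2=\|x\|^2+\sum_i|u_i^\dagger x|^2$. Therefore
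$$\operatorname{per}A=\det X\prod_ip_i\cdot\mathbb E_{x\sim\mathcal{CN}(0,I)}\prod_i|u_i^\dagger x|^2e^{-|u_i^\dagger x|^2}=\widehat P(A)\,e^{-\gamma n+\Gamma}.$$
Both inequalities now follow from $cn^{2/3}\le\Gamma\le\gamma n$.

The algorithm maximizes $\varphi$, as in [AE]. To work with rational data, choose a nonsingular $d\times d$ principal submatrix $A_{BB}$. Let $V_B$ have columns $(v_i)_{i\in B}$, and write $X=V_BYV_B^\dagger$. The objective becomes
$$\sum_i\log(A_{iB}YA_{Bi})+\log\det(YA_{BB})-\operatorname{tr}(YA_{BB})+d.$$
By (1) and the trace identity, the optimum has $I\preceq X\preceq(n+1)I$. It therefore lies in the body $A_{BB}^{-1}\preceq Y\preceq(n+1)A_{BB}^{-1}$. The inner and outer radii of this body, and the Lipschitz constant of the objective on it, have bounds of polynomial bit length. So the ellipsoid method [GLS] computes in polynomial time a number $Q$ with $\widehat P(A)\le Q\le e^{c/2}\widehat P(A)$. The algorithm outputs $Q$. ∎

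**Proof of the inequalities in Corollary 3.** Yuan and Parrilo [YP, Section 4] prove
$$\operatorname{rel}(A)=\max\Big\{\prod_iv_i^\dagger Xv_i: X\succeq0,\ \operatorname{tr}X=n\Big\},\qquad\operatorname{per}A\ge\frac{n!}{n^n}r(A). \tag{2}$$
Let $X$ be a maximizer, define $p_i$ and $u_i$ from $X$ as above, and put $K=\sum_iv_iv_i^\dagger/p_i$. Optimality gives $\operatorname{tr}(KX')\le\operatorname{tr}(KX)=n$ for all feasible $X'$. Thus $K\preceq I$ and $KX=X$, so $\sum_iu_iu_i^\dagger=X$.

By Theorem 4, some $x$ has $H(x)\ge cn^{2/3}$. Write $\|X^{1/2}x\|^2=\sum_i|u_i^\dagger x|^2=nt$. Testing $r(A)$ on $X^{1/2}x/\sqrt t$ and using $1/t\ge e^{1-t}$ gives
$$r(A)\ge t^{-n}\prod_ip_i|u_i^\dagger x|^2\ge\operatorname{rel}(A)\,e^{H(x)-\gamma n}.$$
The second inequality follows from (2). Optimality is proved in Section 6. ∎

## 3. Theorem 4 when $S\ge\Lambda^2$

Let $L_k$ be the Laguerre polynomials, which are orthonormal for $e^{-t}dt$ on $(0,\infty)$. The classical expansion $\log t=-\gamma-\sum_{k\ge1}L_k(t)/k$ and the identity $L_1(t)=1-t$ give, in $L^2$,
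$$h(z)=-\sum_{k\ge2}L_k(|z|^2)/k.$$
We also use the classical Hille–Hardy identity
$$\mathbb E\,L_k(|u_i^\dagger x|^2)L_l(|u_j^\dagger x|^2)=\delta_{kl}|u_i^\dagger u_j|^{2k}.$$
With $Q(x)=-\sum_jL_2(|u_j^\dagger x|^2)$, these give
$$\|H\|_2^2\le S\sum_{k\ge2}k^{-2}\le S,\qquad\|Q\|_2^2=S,\qquad\mathbb E HQ=S/2.$$
Since $Q$ has degree four, Gaussian hypercontractivity [Ja, Chapter 5] gives $\|Q\|_4\le9\|Q\|_2$. By Hölder's inequality,
$$S/2\le\|H\|_1^{1/2}\|H\|_2^{1/2}\|Q\|_4\le9\|H\|_1^{1/2}S^{3/4}.$$
As $\mathbb E H=0$, it follows that $a:=\mathbb E\max(H,0)=\frac12\|H\|_1\ge\sqrt S/648$.

The function $e^t-t$ is convex and has its minimum at $0$. Hence
$$\mathbb E e^H=\mathbb E(e^H-H)\ge e^a-a.$$
Since $\log(e^a-a)\gtrsim a$ for $a\ge1/648$, we obtain $\Gamma\gtrsim\sqrt S\ge\Lambda$. ∎

## 4. Perturbing the Gaussian by a tensor

Throughout Sections 4 and 5 we assume $S\le\Lambda^2$. The parameter $m$ lies in $\{4,8,16,32\}$, so constants depending on $m$ are absolute.

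### 4.1 Setup

For a vector or scalar $v$, let $v^{(\ell)}=v$ for odd $\ell$ and $v^{(\ell)}=\bar v$ for even $\ell$. For $R\subseteq[m]$, put
$$\psi_R(v)=\bigotimes_{\ell\in R}v^{(\ell)},\qquad\psi=\psi_{[m]}.$$
Then $|\langle\psi_R(v),\psi_R(w)\rangle|=|v^\dagger w|^{|R|}$ and $\langle\psi(v),\psi(w)\rangle=|v^\dagger w|^m$.

For $T\in(\mathbb C^d)^{\otimes m}$, let $\rho_R(T)$ be the partial trace of $TT^\dagger$ over the factors outside $R$. Equivalently, reshape $T$ as a matrix whose rows are indexed by the factors in $R$, and multiply it by its adjoint. We abbreviate $\rho_{\{\ell\}}$ to $\rho_\ell$.

We have $\|\rho_R(T)\|_F=\|\rho_{[m]\setminus R}(T)\|_F$. This number does not increase when an orthogonal projection is applied to one factor of $T$. Define
$$\mu(T)=\max_{2\le|R|\le m-2}\|\rho_R(T)\|_F.$$

Let $g_3,\dots,g_{2m}$ be independent $\mathcal{CN}(0,I)$ vectors, and let $q=2m-2$ be their number. Let $\mathcal F$ be the $\sigma$-algebra generated by $g_{m+1},\dots,g_{2m}$. Put
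$$y=\frac1{\sqrt{2q}}\sum_{\ell=3}^{2m}g_\ell,\qquad f(\zeta)=2e^{-2|\zeta|^2}-1,\qquad
\alpha_j=\mathbb E\Big[f(u_j^\dagger y)\prod_{\ell=3}^m(g_\ell^\dagger u_j)^{(\ell)}\ \Big|\ \mathcal F\Big].$$
Then $y\sim\mathcal{CN}(0,I/2)$, $|f|\le1$ and $|\alpha_j|\le1$.

**Proposition 5.** Let $T$ be an $\mathcal F$-measurable random tensor with $\rho_1(T)\preceq I/2$ almost surely. Then
$$\Gamma\ge\frac12\operatorname{Re}\sum_j\mathbb E\big[\alpha_j\langle\psi(u_j),T\rangle\big]-C\,\mathbb E\Big[\Lambda\mu(T)+\Lambda\mu(T)^2+\|T\|^2+\|\rho_2(T)\|_F^2\Big].$$

### 4.2 Conditional moment estimates

Write $\rho_R=\rho_R(T)$, $\mu=\mu(T)$ and $\mathbb E'=\mathbb E[\,\cdot\mid\mathcal F]$. For $\ell=3,\dots,m$, apply the functional $(g_\ell^{(\ell)})^\dagger$ to factor $\ell$ of $T$. Regard the resulting two-factor tensor as a $d\times d$ matrix $Z$, with factor 1 indexing rows. Put $Y=ZZ^\dagger-\rho_1$. We claim:

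$$\mathbb E'\big[f(u_j^\dagger y)\,u_j^\dagger Zu_j\big]=\alpha_j\langle\psi(u_j),T\rangle, \tag{3}$$

$$\sum_j\mathbb E'|u_j^\dagger Zu_j|^2+\sum_j\Big|\mathbb E'\big[f(u_j^\dagger y)\,u_j^\dagger Yu_j\big]\Big|\lesssim\Lambda\mu, \tag{4}$$

$$\sum_j\mathbb E'|u_j^\dagger Yu_j|^2\lesssim\Lambda\mu^2, \tag{5}$$

$$\mathbb E'\|Z\|_F^2=\|T\|^2,\qquad\mathbb E'\|Y\|_F^2\lesssim\mu^2+\|\rho_2\|_F^2. \tag{6}$$

To prove these, write $g_\ell^{(\ell)}(g_\ell^{(\ell)})^\dagger=I+N_\ell$ and $N_R=\bigotimes_{\ell\in R}N_\ell$. Expanding $ZZ^\dagger$ gives
$$Y=\sum_{\emptyset\ne R\subseteq\{3,\dots,m\}}\operatorname{tr}_R\big[\rho_{\{1\}\cup R}\,(I\otimes N_R)\big], \tag{7}$$
where $\operatorname{tr}_R$ is the partial trace over $R$. The entries of each $N_\ell$ are centered and orthonormal in $L^2$. By independence, the entries of all the $N_R$ together are orthonormal.

**Proof of (3).** Fix $u=u_j$, and condition also on $\xi_\ell=g_\ell^\dagger u$ for $3\le\ell\le m$. This determines $u^\dagger y$. The $g_\ell$ remain independent, and
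$$\mathbb E'[g_\ell^\dagger\mid\xi]=\xi_\ell u^\dagger,\qquad\mathbb E'[N_\ell\mid\xi]=(|\xi_\ell|^2-1)\,u^{(\ell)}(u^{(\ell)})^\dagger. \tag{8}$$
Thus $\mathbb E'[u^\dagger Zu\mid\xi]=\langle\psi(u),T\rangle\prod_{\ell=3}^m\xi_\ell^{(\ell)}$, which gives (3).

**Proof of (4).** For nonempty $R\subseteq\{2,\dots,m\}$, put
$$e_R(u)=\big\langle\psi_{\{1\}\cup R}(u),\ \rho_{\{1\}\cup R}\,\psi_{\{1\}\cup R}(u)\big\rangle.$$
This is the squared norm of $T$ after each factor $\ell\in\{1\}\cup R$ is contracted with the unit vector $u^{(\ell)}$. Hence $0\le e_R(u)\le e_{\{\ell\}}(u)$ for any $\ell\in R$. By Cauchy–Schwarz,
$$\sum_je_R(u_j)\le\|\rho_{\{1,\ell\}}\|_F\,\Big\|\sum_j\psi_{\{1,\ell\}}(u_j)\psi_{\{1,\ell\}}(u_j)^\dagger\Big\|_F\le\mu\sqrt S\le\Lambda\mu.$$
Now $\mathbb E'|u^\dagger Zu|^2=e_{\{2\}}(u)$. Also, (7) and (8) give
$$\mathbb E'[u^\dagger Yu\mid\xi]=\sum_{\emptyset\ne R\subseteq\{3,\dots,m\}}e_R(u)\prod_{\ell\in R}(|\xi_\ell|^2-1).$$
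Since $|f|\le1$ and $\mathbb E\big||\xi_\ell|^2-1\big|\le1$, we obtain (4).

**Proof of (5).** Let $T_u$ be the tensor on factors $2,\dots,m$ obtained by applying $u^\dagger$ to factor 1. By (7) and orthonormality,
$$\mathbb E'|u^\dagger Yu|^2=\sum_{\emptyset\ne R\subseteq\{3,\dots,m\}}\|\rho_R(T_u)\|_F^2.$$
In the term $R=\{3,\dots,m\}$ we may replace $R$ by its complement $\{2\}$. Every term then has $2\le|\{1\}\cup R|\le m-2$.

The entries of $\rho_R(T_u)$ are the numbers $u^\dagger Qu$, where $Q$ ranges over the $d\times d$ blocks of $\rho_{\{1\}\cup R}$. The Gram matrix of the matrices $u_ju_j^\dagger$ has Frobenius norm $\sqrt S\le\Lambda$. Hence $\sum_j|u_j^\dagger Qu_j|^2\le\Lambda\|Q\|_F^2$. Summing over the blocks gives $\sum_j\|\rho_R(T_{u_j})\|_F^2\le\Lambda\mu^2$, and (5) follows.

**Proof of (6).** The first identity is immediate. By (7), $\mathbb E'\|Y\|_F^2=\sum_R\|\rho_{\{1\}\cup R}\|_F^2$. The term $R=\{3,\dots,m\}$ equals $\|\rho_2\|_F^2$, and every other term is at most $\mu^2$.

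### 4.3 Proof of Proposition 5

Define
$$\Sigma=\tfrac14(I+Z)(I+Z)^\dagger+\tfrac14(I-\rho_1)=\tfrac12I+\tfrac14(Z+Z^\dagger+Y).$$
The first expression shows that $\Sigma\succeq I/8$.

Consider two joint laws for $g=(g_3,\dots,g_{2m})$ and $x$, with the same marginal for $g$. Under $\nu_0$, the conditional law of $x$ is $\mathcal{CN}(y,I/2)$. Under $\nu$, it is $\mathcal{CN}(y,\Sigma)$. Under $\nu_0$ we have $x\sim\mathcal{CN}(0,I)$, so the Gibbs variational inequality gives
$$\Gamma\ge\mathbb E_\nu H(x)-\mathrm{KL}(\nu\,\|\,\nu_0). \tag{9}$$
For $t\ge1/4$ we have $t-1-\log t\le(t-1)^2/t\le4(t-1)^2$. Therefore
$$\mathrm{KL}(\nu\,\|\,\nu_0)=\mathbb E\big[\operatorname{tr}(2\Sigma-I)-\log\det(2\Sigma)\big]\le\mathbb E\|Z+Z^\dagger+Y\|_F^2. \tag{10}$$

Let $\Psi(\zeta,s)=\mathbb E\,h(\zeta+\sqrt s\,\xi)$ with $\xi\sim\mathcal{CN}(0,1)$. Averaging over the phase of $\xi$ gives
$$\mathbb E\log|\zeta+\sqrt s\,\xi|^2=\mathbb E\log\max(|\zeta|^2,s|\xi|^2).$$
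Since $|\xi|^2$ is a standard exponential variable,
$$\partial_s\Psi=s^{-1}e^{-|\zeta|^2/s}-1,\qquad\partial_s^2\Psi\ge-s^{-2}.$$
By Taylor's theorem, whenever $\frac12+\delta\ge\frac18$,
$$\Psi(\zeta,\tfrac12+\delta)\ge\Psi(\zeta,\tfrac12)+f(\zeta)\delta-32\delta^2.$$
Apply this with $\zeta=u_j^\dagger y$ and $\delta=\delta_j:=\frac14u_j^\dagger(Z+Z^\dagger+Y)u_j$. Since $\mathbb E\Psi(u_j^\dagger y,\frac12)=0$, we get
$$\mathbb E_\nu H\ge\sum_j\mathbb E\big[f(u_j^\dagger y)\delta_j-32\delta_j^2\big].$$
Estimate the right side by (3)–(5), estimate (10) by (6), and substitute into (9). ∎

## 5. Theorem 4 when $S\le\Lambda^2$

### 5.1 Removing a few directions

By Hölder's inequality and $S\le n^{4/3}$,
$$\sum_{i,j}|u_i^\dagger u_j|^2\le n^{5/3},\qquad\sum_{i,j}|u_i^\dagger u_j|^3\le n^{3/2}.$$
Put
$$\sigma_j=\sum_i|u_i^\dagger u_j|^3,\qquad F=\sum_j(1+n^{-1/2}\sigma_j)\,u_ju_j^\dagger.$$
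Then $\operatorname{tr}F\le2n$. Let $P$ be the spectral projection of $F$ for the eigenvalues at most $128\Lambda$, and let $w_i=Pu_i$. Then
$$\sum_iw_iw_i^\dagger\preceq128\Lambda I,\qquad\sum_j\sigma_j|u_j^\dagger x|^2\le128\,n^{7/6}\|x\|^2\quad\text{for }x\in\operatorname{ran}P. \tag{11}$$
Also $\operatorname{rank}(I-P)\le n^{1/3}/64$, so
$$\sum_i(1-\|w_i\|^2)\le\Big\|\sum_iu_iu_i^\dagger\Big\|_F\|I-P\|_F\le n^{5/6}\cdot\frac{n^{1/6}}8=\frac n8.$$

Define
$$k_{ij}=|w_i^\dagger w_j|=|w_i^\dagger u_j|\le1,\qquad s_r(i)=\sum_{j=1}^nk_{ij}^r.$$
Compressing $\sum_i(u_iu_i^\dagger)^{\otimes2}$ by $P\otimes P$ does not increase its Frobenius norm. Hence $\sum_is_4(i)\le S\le n^{4/3}$.

Call $i$ *good* if $\|w_i\|^2\ge1/2$ and $s_4(i)\le4n^{1/3}$. By Markov's inequality each condition fails for at most $n/4$ indices, so at least $n/2$ indices are good.

### 5.2 Choosing the order and the weights

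We distinguish two cases.

* **Case A.** For some $m\in\{4,8,16\}$, at least $n/8$ good indices satisfy $s_{2m}(i)\ge s_m(i)^{1/2}$. Fix this $m$, and let $J$ be the set of these indices.
* **Case B.** Otherwise, at least $n/8$ good indices satisfy none of the three inequalities. Let $J$ be the set of these indices, and put $m=32$. For $i\in J$ we then have $s_8(i)\le2n^{1/6}$ and $s_{32}(i)\le2n^{1/24}$.

Write $S_r=\sum_{i,j\in J}k_{ij}^r$. This is nonincreasing in $r$, and $S_4\le\Lambda^2$. Define real symmetric matrices indexed by $J$:
$$G=(k_{ij}^m),\qquad D=\operatorname{diag}\big(s_m(i)^{-1/4}\big),\qquad
\Phi=\begin{cases}D^2&\text{in Case A},\\(I+G)^{-1}&\text{in Case B},\end{cases}\qquad\Omega=D^{-1}\Phi D^{-1}.$$
The matrix $G$ is the Gram matrix of the tensors $\psi(w_i)$. By diagonal dominance, $M:=D^2GD^2$ satisfies $0\preceq M\preceq I$.

In both cases,
$$\Phi G\Phi\preceq I,\qquad\|\Omega\|_{\rm op}^4\lesssim n^{1/12},\qquad\|\Omega\|_{\rm op}^4\sqrt{S_8}\lesssim\Lambda. \tag{12}$$
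In Case A this holds because $\Phi G\Phi=M$, $\Omega=I$ and $S_8\le S_4$. In Case B it holds because $G(I+G)^{-2}\preceq I$, $\|\Omega\|_{\rm op}^4\le\max_{i\in J}s_{32}(i)^2\le4n^{1/12}$ and $S_8\le2n^{7/6}$.

In both cases we also have
$$\beta:=\sum_{j=1}^n\ \sum_{i,i'\in J}k_{ji}^m\,\Phi_{ii'}\,k_{i'j}^m\ \gtrsim\ n. \tag{13}$$
In Case A, $\beta=\sum_{i\in J}s_{2m}(i)/s_m(i)^{1/2}\ge|J|$. In Case B, every $j$ contributes a nonnegative amount, and keeping only $j\in J$ gives $\beta\ge\operatorname{tr}[G^2(I+G)^{-1}]$. The eigenvalues of $G$ have mean at least $2^{-32}$, and $t^2/(1+t)$ is increasing and convex for $t\ge0$. So Jensen's inequality gives $\beta\gtrsim|J|$.

### 5.3 The random tensor

Define the $\mathcal F$-measurable quantities
$$a_i=\prod_{\ell=m+1}^{2m}(g_\ell^\dagger w_i)^{(\ell)}\quad(i\in J),\qquad T_0=\sum_{i\in J}(\Phi a)_i\,\psi(w_i).$$
Note that $\mathbb E\,aa^\dagger=G$.

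**Lemma 6.** Let $\kappa=(m-1)!\,(-1/(2q))^{m-1}$. Then:

1. $\sum_j\mathbb E[\alpha_j\langle\psi(u_j),T_0\rangle]=\kappa\beta$.
2. $\mathbb E\rho_1(T_0)\preceq128\Lambda I$ and $\mathbb E\|\rho_1(T_0)-\mathbb E\rho_1(T_0)\|_F^2\lesssim n^{1/12}\Lambda^2$.
3. $\mathbb E\mu(T_0)^2\lesssim\Lambda^2$, $\ \mathbb E\|T_0\|^2\le n$, and $\mathbb E\|\rho_2(T_0)\|_F^2\lesssim n^2$.

**Proof of part 1.** Fix $j$, and put $\xi_\ell=g_\ell^\dagger u_j$ for $3\le\ell\le2m$. Since $\mathbb E[g_\ell^\dagger w_i\mid\xi]=\xi_\ell\,u_j^\dagger w_i$, conditioning on $\xi$ gives
$$\mathbb E[\alpha_ja_i]=k_{ij}^m\ \mathbb E\Big[\big(2e^{-|\omega^\dagger\xi|^2}-1\big)\prod_{\ell=3}^{2m}\xi_\ell^{(\ell)}\Big],\qquad\omega=q^{-1/2}(1,\dots,1)^{\mathsf T}.$$
The term $-1$ contributes zero. Multiplying the density of $\xi$ by $2e^{-|\omega^\dagger\xi|^2}$ produces the density of $\mathcal{CN}(0,I-\frac12\omega\omega^\dagger)$. All off-diagonal covariances of this law equal $-1/(2q)$.

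The product contains $m-1$ unconjugated and $m-1$ conjugated variables, with distinct indices. Wick's formula therefore gives $\mathbb E[\alpha_ja_i]=\kappa k_{ij}^m$. Part 1 follows because $\langle\psi(u_j),\psi(w_i)\rangle=k_{ij}^m$.

**Proof of parts 2 and 3.** Fix $R\subseteq[m]$ of size $r$, with $1\le r\le m/2$. We bound the mean and the variance of $\rho_R(T_0)$.

*The mean.* By (12),
$$\mathbb E\,T_0T_0^\dagger=\sum_{i,j\in J}(\Phi G\Phi)_{ij}\,\psi(w_i)\psi(w_j)^\dagger\preceq\sum_{i\in J}\psi(w_i)\psi(w_i)^\dagger.$$
Taking partial traces and using $\|w_i\|\le1$ gives
$$0\preceq\mathbb E\rho_R(T_0)\preceq\sum_{i\in J}\psi_R(w_i)\psi_R(w_i)^\dagger,\qquad\|\mathbb E\rho_R(T_0)\|_F^2\le S_{2r}. \tag{14}$$
In particular $\mathbb E\|T_0\|^2\le n$, and $\mathbb E\rho_1(T_0)\preceq128\Lambda I$ by (11).

*Auxiliary matrices.* Write $D_i$ for the diagonal entries of $D$. For $1\le t\le m-1$, define a matrix with rows and columns indexed by $J\times J$:
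$$(W_t)_{ij,i'j'}=D_iD_jD_{i'}D_{j'}\,(k_{ij}k_{i'j'})^{m-t}(k_{ii'}k_{jj'})^t.$$
Exchanging $j$ and $i'$ shows that $\|W_t\|_F=\|W_{m-t}\|_F$. For $t\le m/2$, let $K_t=(k_{ij}^{2t})_{i,j\in J}$. Since $k_{ij}^{2(m-t)}\le k_{ij}^m$ and $0\preceq M\preceq I$,
$$\|W_t\|_F^2\le\sum_{i,j,i',j'}M_{ij}M_{i'j'}k_{ii'}^{2t}k_{jj'}^{2t}=\operatorname{tr}(MK_tMK_t)\le\|K_t\|_F^2=S_{4t}. \tag{15}$$
In particular $\|W_t\|_F\le\Lambda$ for all $1\le t\le m-1$.

*The variance.* Let $X_{ij}$ be the partial trace of $\psi(w_i)\psi(w_j)^\dagger$ over $[m]\setminus R$. Define a linear map on $\mathbb C^{J\times J}$ by
$$\mathcal X(b)=\sum_{i,j}b_{ij}D_iD_jX_{ij}.$$
The entries of $\mathcal X^\dagger\mathcal X$ have the same absolute values as those of $W_r$.

Take $b=D(aa^\dagger-G)D$, regarded as a vector in $\mathbb C^{J\times J}$, and let $\mathcal C$ be its covariance matrix. Then $\rho_R(T_0)-\mathbb E\rho_R(T_0)=\mathcal X((\Omega\otimes\Omega)b)$, so
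$$\mathbb E\|\rho_R(T_0)-\mathbb E\rho_R(T_0)\|_F^2=\operatorname{tr}\big[\mathcal X^\dagger\mathcal X\,(\Omega\otimes\Omega)\,\mathcal C\,(\Omega\otimes\Omega)\big]. \tag{16}$$

In $\mathbb E[a_i\bar a_j\bar a_{i'}a_{j'}]$, each of the $m$ independent vectors $g_\ell$ contributes two Wick pairings: $\{i,j\}\{i',j'\}$ and $\{i,i'\}\{j,j'\}$. Expand according to the set $L$ of those $\ell$ that use the second pairing. Centering removes the term $L=\emptyset$, so $\mathcal C=\sum_{L\ne\emptyset}\mathcal C_L$. There are two kinds of terms.

* If $1\le|L|\le m-1$, the entries of $\mathcal C_L$ have the same absolute values as those of $W_{|L|}$. By Cauchy–Schwarz and (15), the contribution to (16) has absolute value at most
$$\|\Omega\|_{\rm op}^4\|W_r\|_F\|W_{|L|}\|_F\le\|\Omega\|_{\rm op}^4\sqrt{S_{4r}}\,\Lambda.$$
* If $|L|=m$, then $\mathcal C_L=(DGD)^{\otimes2}$. By (12),
$$(\Omega\otimes\Omega)\,\mathcal C_L\,(\Omega\otimes\Omega)=(D^{-1}\Phi G\Phi D^{-1})^{\otimes2}\preceq D^{-2}\otimes D^{-2}.$$
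The contribution is therefore at most $\sum_{i,j}\|X_{ij}\|_F^2\le S_{2(m-r)}\le\Lambda^2$.

We conclude that
$$\mathbb E\|\rho_R(T_0)-\mathbb E\rho_R(T_0)\|_F^2\lesssim\Lambda^2+\|\Omega\|_{\rm op}^4\sqrt{S_{4r}}\,\Lambda.$$
By (12), the right side is $O(n^{1/12}\Lambda^2)$ for $r=1$ and $O(\Lambda^2)$ for $r\ge2$. This proves part 2.

For part 3, add the bound (14) on the mean, using $S_2\le n^2$ for $r=1$ and $S_{2r}\le\Lambda^2$ for $r\ge2$. Sets with $|R|>m/2$ are covered by taking complements, and $\mu(T_0)^2$ is at most the sum of $\|\rho_R(T_0)\|_F^2$ over $2\le|R|\le m-2$. ∎

### 5.4 Truncation and conclusion

Let $0<\eta\le1/32$, and put $T_1=\operatorname{sign}(\kappa)\,\eta\Lambda^{-1/2}T_0$. By Lemma 6,
$$\mathbb E\rho_1(T_1)\preceq I/4,\qquad\mathbb E\|\rho_1(T_1)-\mathbb E\rho_1(T_1)\|_F^2\lesssim\eta^4n^{1/12}.$$
Take a singular value decomposition separating factor 1 from the others:
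$$T_1=\sum_p\sqrt{\lambda_p}\;x_p\otimes z_p,\qquad\lambda_p>0.$$
The $x_p$ are orthonormal eigenvectors of $\rho_1(T_1)$ lying in $\operatorname{ran}P$, and the $z_p$ are orthonormal.

Let $T$ be the sum of the terms with $\lambda_p\le1/2$. It is obtained by applying a spectral projection of $\rho_1(T_1)$ to factor 1. So $T$ is $\mathcal F$-measurable and $\rho_1(T)\preceq I/2$, and Proposition 5 applies to it.

*The error term.* None of the quantities in the error term increases under the projection. By part 3 of Lemma 6, the error term is at most a constant times
$$\eta^2\Lambda+\eta^4\Lambda+\eta^2n/\Lambda+\eta^4n^2/\Lambda^2\ \lesssim\ \eta^2\Lambda. \tag{17}$$

*The main term.* We bound the effect of replacing $T_1$ by $T$. If $\lambda_p>1/2$, then
$$x_p^\dagger\big(\rho_1(T_1)-\mathbb E\rho_1(T_1)\big)x_p\ge\lambda_p-\tfrac14\ge\lambda_p/2.$$
Consequently,
$$\mathbb E\sum_{\lambda_p>1/2}\sqrt{\lambda_p}\ \lesssim\ \mathbb E\sum_{\lambda_p>1/2}\lambda_p^2\ \le\ 4\,\mathbb E\|\rho_1(T_1)-\mathbb E\rho_1(T_1)\|_F^2\ \lesssim\ \eta^4n^{1/12}. \tag{18}$$

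Let $\psi'_j=\psi_{\{2,\dots,m\}}(u_j)$. Since $m-1\ge3$, diagonal dominance bounds the Gram matrix of the $\psi_j'$ by $\operatorname{diag}(\sigma_j)$. Hence $\sum_j|\langle\psi'_j,z_p\rangle|^2/\sigma_j\le1$. By Cauchy–Schwarz and (11),
$$\sum_j|\langle\psi(u_j),x_p\otimes z_p\rangle|\le\Big(\sum_j\sigma_j|u_j^\dagger x_p|^2\Big)^{1/2}\lesssim n^{7/12}.$$
Together with (18) and $|\alpha_j|\le1$, this gives
$$\sum_j\mathbb E\big|\alpha_j\langle\psi(u_j),T_1-T\rangle\big|\lesssim\eta^4n^{7/12+1/12}=\eta^4\Lambda. \tag{19}$$
On the other hand, part 1 of Lemma 6 and (13) give
$$\sum_j\mathbb E\big[\alpha_j\langle\psi(u_j),T_1\rangle\big]=|\kappa|\,\eta\Lambda^{-1/2}\beta\gtrsim\eta\,n\Lambda^{-1/2}=\eta\Lambda. \tag{20}$$

Substituting (17), (19) and (20) into Proposition 5 yields
$$\Gamma\ge(c_1\eta-C_1\eta^2)\Lambda$$
with absolute constants $c_1,C_1>0$. Taking $\eta=\min\{1/32,\ c_1/(2C_1)\}$ gives $\Gamma\gtrsim n^{2/3}$. With Section 3, this proves Theorem 4. ∎

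## 6. Matching examples

Let $n\ge2$ and $d=\lceil n^{1/3}\rceil$. Let $v_1,\dots,v_n$ be independent uniform unit vectors in $\mathbb C^d$. They span $\mathbb C^d$ almost surely. We first show that, with positive probability,
$$\max_{\|\theta\|=1}\prod_{i=1}^n\big(d\,|v_i^\dagger\theta|^2\big)\le e^{-\gamma n+O(n^{2/3})}. \tag{21}$$
Put $L(\theta)=\sum_i\log(\sqrt d\,|v_i^\dagger\theta|+1/n)$. The left side of (21) is at most $\exp(2\max_\theta L(\theta))$.

*The mean.* For a unit vector $\theta$, let $z=\sqrt d\,v_1^\dagger\theta$. Then $|z|^2/d$ has the $\mathrm{Beta}(1,d-1)$ law. So $|z|^2$ has mean 1 and density at most 1, and
$$\mathbb E|z|^{-1}\le3,\qquad\mathbb E\log|z|^2=\log d-\sum_{k=1}^{d-1}\frac1k\le-\gamma+\frac1d.$$
Since $\log(|z|+1/n)\le\log|z|+1/(n|z|)$, we get
$$\mathbb E L(\theta)\le-\frac{\gamma n}2+\frac n{2d}+3.$$

*The increments.* Let $\theta'$ be a unit vector with $\|\theta-\theta'\|\le\delta$, and let $z'=\sqrt d\,v_1^\dagger\theta'$. Put
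$$U=\log\frac{|z|+1/n}{|z'|+1/n},\qquad V=|z-z'|\,\big(|z|^{-1}+|z'|^{-1}\big).$$
Then $\mathbb E U=0$ and $|U|\le\log(1+V)$, so $U^2e^{|U|/4}\lesssim\sqrt V$. By Cauchy–Schwarz, $\mathbb E\sqrt V\le\sqrt{6\delta}$. Hence
$$\mathbb E e^{sU}\le\exp(Cs^2\sqrt\delta)\qquad(0<s\le1/4).$$
For any $N$ pairs $(\theta,\theta')$ at distance at most $\delta$, it follows that
$$\mathbb E\max\big(L(\theta)-L(\theta')\big)\le\inf_{0<s\le1/4}\Big(\frac{\log N}s+Csn\sqrt\delta\Big)\lesssim\delta^{1/4}\sqrt{n\log N}+\log N.$$

*Chaining.* Choose $2^{1-k}$-nets $\mathcal N_k$ of the unit sphere with $|\mathcal N_0|=1$ and $\log|\mathcal N_k|\lesssim dk$. Link each point of $\mathcal N_k$ to a nearest point of $\mathcal N_{k-1}$. The function $L$ is $n^2\sqrt d$-Lipschitz, so for some $k_0=O(\log n)$ its maximum is within 1 of its maximum on $\mathcal N_{k_0}$. Summing the increment bounds over the levels gives
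$$\mathbb E\max_\theta L(\theta)\le-\frac{\gamma n}2+\frac n{2d}+4+C\sum_{k=1}^{k_0}\Big(2^{-k/4}\sqrt{ndk}+dk\Big)=-\frac{\gamma n}2+O(n^{2/3}).$$
This proves (21).

**Proof of Theorem 2 and of optimality in Corollary 3.** Let $A$ be the Gram matrix of spanning vectors satisfying (21). Wick's formula in polar coordinates, with $\theta$ uniform on the unit sphere, gives
$$\operatorname{per}A=n!\binom{n+d-1}{d-1}\,\mathbb E_\theta\prod_i|v_i^\dagger\theta|^2\le n!\,d^{-n}e^{-\gamma n+O(n^{2/3})}.$$
Here we used $\binom{n+d-1}{d-1}\le(n+1)^d$.

Evaluating $\varphi$ at $X=(n/d)I$ gives $\widehat P(A)\ge(n/d)^ne^{-n}$. Theorem 2 now follows from Stirling's formula.

The same $X$ in (2) gives $\operatorname{rel}(A)\ge(n/d)^n$, while (21) gives $r(A)\le(n/d)^ne^{-\gamma n+O(n^{2/3})}$. Together with the bound on $\operatorname{per}A$, this shows that both inequalities of Corollary 3 are optimal up to the value of $c$. ∎
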